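\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,top=3cm,right=3cm,bottom=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{obs}[lemma]{Observation}
\newtheorem{coll}[lemma]{Corollary}
\newtheorem{defi}[lemma]{Definition}

\DeclareMathOperator{\HK}{HK}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\n}{\mathfrak{n}}
\numberwithin{equation}{section}

\title{Hecke--Kiselman algebras and a Higman embedding theorem for PI-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hecke--Kiselman algebras of finite Gelfand--Kirillov dimension are finitely presented and satisfy a polynomial identity. We determine the finitely generated subalgebras of all algebras with these two properties. Namely, over an arbitrary field, a finitely generated algebra embeds in a finitely presented PI-algebra if and only if it is PI and recursively presented. In characteristic zero we also show that every finitely generated PI-algebra embeds in a matrix algebra over an algebra with nilpotent commutator ideal, and in a homomorphic image of a Hecke--Kiselman algebra of finite Gelfand--Kirillov dimension. This image can be chosen finitely presented exactly when the given algebra is recursively presented.
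\end{abstract}

\section{Introduction}

To a finite simple oriented graph $\Theta$, Ganyushkin and Mazorchuk \cite{GM} attached the Hecke--Kiselman monoid $\HK_\Theta$. Its generators are the vertices of $\Theta$, and its defining relations are
\begin{itemize}
\item[(i)] $x^2=x$ for every vertex $x$,
\item[(ii)] $xy=yx$ for non-adjacent vertices $x,y$,
\item[(iii)] $xyx=yxy=xy$ for every arrow $x\to y$.
\end{itemize}
We write $A_\Theta$ for the monoid algebra of $\HK_\Theta$ over a field $k$.

The normal words of $A_\Theta$ form a regular language \cite{MO2}, and the structure of those $A_\Theta$ that satisfy a polynomial identity (are PI-algebras) has been studied in \cite{OW1,OW2}. We set out from the following theorem. Its first part is due to M\c{e}cel and Okni\'nski \cite{MO1} and its second part to Wiertel \cite{W}.

\begin{theorem}\label{start}
The algebra $A_\Theta$ is PI if and only if $\GKdim A_\Theta<\infty$, and if and only if no two different cycles of $\Theta$ are joined by an oriented path of length $\geq0$. In this case
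$$\GKdim A_\Theta=\sum_C\Big(1+\sum_x k_x\Big).$$
Here $C$ runs through the cycles and $x$ through the vertices outside $C$ adjacent to $C$. The number $k_x$ counts the oriented paths of length $\geq 0$ that end at $x$, if there is an arrow from $x$ to $C$, and those that start at $x$ otherwise.
\end{theorem}

Let $\Theta(c,s)$ be the graph made of $c$ disjoint oriented triangles and $s$ further vertices, with an arrow from each of these $s$ vertices to every vertex of every triangle. By Theorem~\ref{start}, $A_{\Theta(c,s)}$ is a finitely presented PI-algebra of Gelfand--Kirillov dimension $c(s+1)$.

Our aim is to find out how special these algebras are among all PI-algebras. This leads to a general question: which finitely generated algebras embed in a finitely presented PI-algebra? Such an algebra must be PI and recursively presented. Higman \cite{Hig} proved that all recursively presented groups embed in finitely presented groups, and Belyaev \cite{Bel} proved the same for associative algebras over finitely generated fields. These theorems give no control over identities. A model for a result that does is the theorem of Baumslag \cite{Bau} and Remeslennikov \cite{Rem} that finitely generated metabelian groups embed in finitely presented metabelian groups.

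For finitely generated algebras of matrices over a commutative algebra the question is trivial. However, Small \cite{Sm} showed that a finitely generated PI-algebra need not be of this kind, see also \cite{Lew}. By Kemer's theorem \cite{Kem}, over an infinite field it is a homomorphic image of such an algebra, but this does not yield an embedding. We prove the following in Theorems~\ref{structure} and~\ref{main}.
\begin{itemize}
\item Over any field, every recursively presented PI-algebra embeds in a finitely presented PI-algebra.
\item In characteristic zero, every finitely generated PI-algebra embeds in $M_n(R)$, for some $n$ and some finitely generated algebra $R$ with nilpotent commutator ideal.
\item In characteristic zero, every finitely generated PI-algebra embeds in a homomorphic image of some $A_{\Theta(c,s)}$. If it is recursively presented, the image can be taken finitely presented.
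\end{itemize}
To our knowledge, none of these statements has appeared before.

The proof of the first statement hides a computation inside a nilpotent ideal, where it cannot destroy the polynomial identity. This is possible only if the quotient by that ideal is already finitely presented. We reach this situation by showing that, up to direct summands, all modules over a finitely generated PI-algebra have filtrations of one fixed and simple type.

Several tools are borrowed. Triangular embeddings associated with nilpotent ideals go back to Lewin \cite{Lew} and Bergman \cite{Ber}. We rely on trace rings \cite{AS,MR} and on a theorem of Procesi \cite{Pr}. The coding of registers by exponents of primes is Minsky's \cite{Min}; its use in semigroups and algebras is surveyed in \cite{KS}. A finitely presented algebra with a prescribed corner, as in our Lemma~\ref{corner}, also appears in the recent work of Gubarev \cite{Gub}, where the corner is $k[t]_{(t)}$ and the algebra is not PI.

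\section{Preliminaries}

Algebras are associative $k$-algebras with identity, and homomorphisms preserve the identity. The one exception is that an \emph{embedding} need not preserve it; if it does, we call it \emph{unital}. Modules are left modules unless stated otherwise, and $0\in\N$.

Every finitely generated field is computable. An algebra is \emph{recursively presented} if it has the form $k\langle X\rangle/I$, where $X$ is finite and the ideal $I$ is generated by a recursively enumerable subset of $k_0\langle X\rangle$, for some finitely generated subfield $k_0$ of $k$. We may always replace $k_0$ by a larger finitely generated subfield.

\begin{obs}\label{sub}
A finitely generated algebra $A$ that embeds in a recursively presented algebra $B$ is recursively presented.
\end{obs}

\begin{proof}
Write $B=k\otimes_{k_0}B_0$, where $B_0$ is given by the same presentation over $k_0$. Take $k_0$ so large that $B_0$ contains the images of $1\in A$ and of a finite generating set $X$ of $A$. The elements of $k_0\langle X\rangle$ that vanish in $A$ form a recursively enumerable set. Since extension of scalars is exact, they span the kernel of $k\langle X\rangle\to A$.
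\end{proof}

We call an algebra \emph{module-finite} if it is a finitely generated module over a finitely generated central subalgebra. Such an algebra is PI. It is also finitely presented: combine a presentation of the central subalgebra, a presentation of the module and a multiplication table. Finite products, homomorphic images and matrix algebras of module-finite algebras are module-finite.

An algebra $U$ is \emph{triangular} if it has orthogonal idempotents $e_1,\ldots,e_s$ with sum $1$ such that $e_iUe_j=0$ for $i>j$. The algebras $e_iUe_i$ are its \emph{diagonal blocks}. Then $\bigoplus_{i<j}e_iUe_j$ is a nilpotent ideal, and the quotient by it is the product of the diagonal blocks. Recall that an algebra is PI whenever its quotient by a nilpotent ideal is PI.

Next we collect the facts from PI theory that will be used.

\begin{theorem}\label{pi}
Let $A$ be a finitely generated PI-algebra.
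\begin{itemize}
\item[(1)] $A$ satisfies the ascending chain condition on prime ideals. Every proper ideal $I$ contains a product of finitely many prime ideals, each of which contains $I$.
\item[(2)] Suppose that $A$ is prime, with central simple algebra of quotients $Q$. Then the trace ring $T$ of $A$ is a module-finite algebra with $A\subseteq T\subseteq Q$, and $zT\subseteq A$ for some non-zero central element $z\in A$. In characteristic zero, $T$ is closed under the reduced trace of $Q$.
\end{itemize}
\end{theorem}

Part (1) combines the ascending chain condition on semiprime ideals \cite{Row} with the Razmyslov--Kemer--Braun theorem on the nilpotency of the radical \cite{Br}. For part (2) see \cite{AS} or \cite[\S13.9]{MR}. The element $z$ is any non-zero central element of a non-zero ideal common to $A$ and $T$.

The next statement is a special case of the main theorem of \cite{Pr}, which applies to all trace algebras satisfying the Cayley--Hamilton identity of degree $n$.

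\begin{theorem}[\cite{Pr}]\label{procesi}
Let $k$ have characteristic zero. Let $T$ be a finitely generated $k$-subalgebra of a central simple algebra of degree $n$, closed under the reduced trace. Then there exist a finitely generated commutative algebra $C$, a rational action of $\GL_n(k)$ on $M_n(C)$ by automorphisms, and a trace preserving isomorphism $j$ of $T$ onto the algebra of invariants of this action.
\end{theorem}

We use the two theorems in the following form.

\begin{obs}\label{block}
Let $G$ be a finitely generated prime PI-algebra. There exist a homomorphism $\varphi:G\to S$ into a module-finite algebra, a non-zero central element $z\in G$ such that $\varphi(z)$ is central in $S$, and a homomorphism of $G$-bimodules $\tau:S\to G$ with $\tau(1)=z$. In characteristic zero one can take $S=M_n(C)$, with $C$ finitely generated and commutative.
\end{obs}

\begin{proof}
With $T$ and $z$ as in Theorem~\ref{pi}, take $S=T$ and $\tau(t)=zt$. In characteristic zero take instead $S=M_n(C)$ and $\varphi=j|_G$, as in Theorem~\ref{procesi}. Since $z=\tr(z)/n$, the matrix $j(z)$ is scalar. The Reynolds operator $E:M_n(C)\to j(T)$ is a homomorphism of $j(T)$-bimodules with $E(1)=1$. So we may put $\tau(u)=z\,j^{-1}(E(u))$.
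\end{proof}

Finally, we fix a model of computation. A \emph{program} operates on finitely many registers $\xi_1,\ldots,\xi_d$ that hold elements of $\N$. Programs are built from the empty program and the instructions $\xi_i:=\xi_i+1$ by concatenation and by forming loops
$$\textbf{while }\xi_i>0\textbf{ do }(\xi_i:=\xi_i-1;\ \Pi),$$
where $\Pi$ is a program that does not mention $\xi_i$. We view a program as a finite flow chart with three kinds of nodes:
\begin{itemize}
\item increments;
\item tests, which decrease a positive register by $1$ and pass to one node, or pass to another node if the register is zero;
\item the terminal node.
\end{itemize}
By induction on its construction, \emph{a program stops when it is started at any node with any contents of the registers}.

\begin{theorem}[\cite{Ros,MeR}]\label{rec}
Every non-empty recursively enumerable subset of $\N^l$ is the range of a map $n\mapsto(\pi_1(n),\ldots,\pi_l(n))$ with primitive recursive $\pi_i$. For every primitive recursive $\pi:\N\to\N$ there is a program which, started with $n$ in $\xi_1$ and arbitrary contents of the other registers, stops with $\pi(n)$ in $\xi_1$.
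\end{theorem}

The loop programs of \cite{MeR} are easily put in our form. A register is cleared by a loop with empty body, it is copied by two loops with the help of a new register, and every loop of \cite{MeR} can be controlled by a new copy of its register.

\section{The main result}

The proof consists of three steps. First we embed a PI-algebra in a triangular algebra with module-finite diagonal blocks. Then we replace a recursive presentation of such an algebra by a finite one. Lastly we pass to Hecke--Kiselman algebras.

\medskip
{\bf Step 1.} Let $A$ be a finitely generated PI-algebra. A \emph{type} is a finite sequence $\sigma=(\varphi_1,\ldots,\varphi_s)$ of homomorphisms $\varphi_i:A\to S_i$ into module-finite algebras. In characteristic zero we require in addition that $S_i=M_{n_i}(C_i)$, with $C_i$ finitely generated and commutative.

An $A$-module $M$ \emph{has type} $\sigma$ if there is a chain of submodules
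$$0=M_0\subseteq M_1\subseteq\cdots\subseteq M_s=M$$
such that each $M_i/M_{i-1}$ has a structure of an $S_i$-module, with $A$ acting through $\varphi_i$. Let $\F(\sigma)$ be the class of all direct summands of modules of type $\sigma$.

\begin{lemma}\label{filtration}
There is a type $\sigma$ such that $\F(\sigma)$ contains all $A$-modules.
\end{lemma}

\begin{proof}
Denote the concatenation of types by juxtaposition. For a submodule $M'$ of $M$ we have
\begin{equation}\label{ext}
M'\in\F(\sigma')\ \text{ and }\ M/M'\in\F(\sigma'')\quad\Longrightarrow\quad M\in\F(\sigma'\sigma'').
\end{equation}
Indeed, if $M'\oplus K'$ has type $\sigma'$ and $(M/M')\oplus K''$ has type $\sigma''$, then $M\oplus K'\oplus K''$ has type $\sigma'\sigma''$.

Call an ideal $I$ of $A$ \emph{good} if some $\F(\sigma)$ contains all $A$-modules annihilated by $I$. The ideal $A$ is good, and an ideal containing a good ideal is good. If $I$ and $I'$ are good, then so is $II'$: for a module $M$ with $II'M=0$ apply \eqref{ext} to $M'=I'M$.

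Suppose that the zero ideal is not good. By Theorem~\ref{pi}(1), some prime ideal is not good, and we may choose a prime $P$ maximal with this property. By the same theorem, every ideal that strictly contains $P$ is good. Let $G=A/P$ and take $\varphi,S,z,\tau$ from Observation~\ref{block}. Since $z\neq0$, there is a type $\sigma$ such that $\F(\sigma)$ contains all $G$-modules annihilated by $z$.

Let $L$ be any $G$-module and consider the $S$-module $L'=S\otimes_GL$. The maps
$$f:L\to L',\quad f(l)=1\otimes l,\qquad\qquad g:L'\to L,\quad g(u\otimes l)=\tau(u)l,$$
are homomorphisms of $G$-modules, and $gf(l)=zl$. Put $K=L'/f(L)$ and define
$$h:L'\to L\oplus K,\qquad h(x)=(g(x),\,x+f(L)).$$
If $h(x)=0$, then $x=f(l)$ with $zl=0$, so $zx=0$. Hence $\ker h$ is contained in $L_0=\{x\in L':zx=0\}$, which is an $S$-submodule because $\varphi(z)$ is central. The cokernel of $h$ is annihilated by $z$, since
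$$z\cdot(l,\,x+f(L))=h\big(zx+f(l-g(x))\big).$$
Thus in the chain
$$0\subseteq h(L_0)\subseteq h(L')\subseteq L\oplus K$$
the first and the last factor are annihilated by $z$, while the middle one is isomorphic to the $S$-module $L'/L_0$. By \eqref{ext}, $L\oplus K$ belongs to $\F(\sigma\sigma_0\sigma)$, where $\sigma_0$ consists of the single homomorphism $A\to G\to S$. So does its summand $L$. This type does not depend on $L$, so $P$ is good, a contradiction.
\end{proof}

The filtrations just obtained need not be computable. For this reason we define the triangular algebra in the next lemma by a presentation, and use a module only to check injectivity.

\begin{lemma}\label{triangular}
Every finitely generated PI-algebra $A$ has a unital embedding in a finitely generated triangular algebra $U$ with module-finite diagonal blocks, such that $U$ is recursively presented if $A$ is. In characteristic zero one can take $U=M_n(R)$, where $R$ is a finitely generated triangular algebra with commutative diagonal blocks.
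\end{lemma}

\begin{proof}
By Lemma~\ref{filtration}, the regular module $A$ is a summand of a module $M$ of some type $(\varphi_1,\ldots,\varphi_s)$. In particular, $M$ is faithful.

In characteristic zero, put $n=n_1\cdots n_s$, replace $M$ by $M^n$, and compose $\varphi_i$ with the inclusion of $M_{n_i}(C_i)$ in $M_{n_i}(C_i)\otimes M_{n/n_i}(k)=M_n(C_i)$. This is legitimate, because the $n$th power of an $M_{n_i}(C_i)$-module is a module over the latter algebra. So in this case we may assume that $S_i=M_n(C_i)$ for all $i$.

Write $A=k\langle X\rangle/I$ with $X$ finite. Let $S=S_1\times\cdots\times S_s$ and let $e_i$ be the identity of $S_i$. Let $U_0$ be obtained from $S$ by freely adjoining elements $x_{ij}=e_ix_{ij}e_j$, for $x\in X$ and $i<j$. Then $U_0$ is finitely presented and triangular, with diagonal blocks $S_i$. Define $\iota:k\langle X\rangle\to U_0$ by
$$\iota(x)=\sum_i\varphi_i(x)+\sum_{i<j}x_{ij},$$
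and let $U$ be the quotient of $U_0$ by the ideal generated by $\iota(I)$. The diagonal components of elements of $\iota(I)$ vanish, so $U$ is triangular with the same diagonal blocks. It suffices to factor out the images of generators of $I$, so $U$ is recursively presented if $A$ is.

Choose subspaces $V_i$ with $M_i=M_{i-1}\oplus V_i$. Let $S$ act on $M=\bigoplus V_i$ through the identifications $V_i\cong M_i/M_{i-1}$, and let $x_{ij}$ act as the component $V_j\to V_i$ of the action of $x$. Then $M$ is a $U_0$-module on which $\iota(x)$ acts as $x$, and so it is a $U$-module. As $M$ is faithful over $A$, the induced homomorphism $A\to U$ is injective.

In characteristic zero, $U$ contains $S=M_n(C_1\times\cdots\times C_s)$. Hence $U=M_n(R)$, where $R$ is the centralizer of the matrix units. The algebra $R$ is triangular with diagonal blocks $C_i$, and it is generated by the entries of the generators of $U$.
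\end{proof}

{\bf Step 2.} We pass from a recursive presentation to a finite one through presentations of an intermediate kind.

\begin{defi}\label{system}
A \emph{system} over $k\langle X\rangle$ consists of finitely many symbols $f$, standing for sequences $f(1),f(2),\ldots$, finitely many \emph{rules}
\begin{equation}\label{rule}
\sum_iu_i\,f_i(\alpha_it+\beta_i)\,v_i=0\qquad\text{for all }t\in\N,
\end{equation}
and finitely many \emph{initial conditions} $f(\beta)=w$. Here the sums are finite, $u_i,v_i,w\in k\langle X\rangle$, and $\alpha_i,\beta_i,\beta$ are positive integers. The \emph{algebra of the system} is generated by $X$ and all the terms $f(m)$, subject to the rules and the initial conditions.
\end{defi}

For a positive integer $m$, let $\ord(m)$ be the exponent of $2$ in $m$.

\begin{lemma}\label{program}
Let $h$ be a sequence symbol and let $\pi:\N\to\N$ be primitive recursive. There are finitely many new symbols, one of which is denoted by $h_\pi$, and finitely many rules in $h$ and these symbols, with the following properties.
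\begin{itemize}
\item[(1)] The rules imply that every term of every new sequence equals a term of $h$, and that $h_\pi(2^nr)=h(2^{\pi(n)}r)$ for all $n\in\N$ and all odd $r\geq1$.
\item[(2)] In any algebra, every sequence $h$ such that $h(m)$ depends only on $\ord(m)$ extends to a solution of the rules.
\end{itemize}
\end{lemma}

\begin{proof}
Take a program for $\pi$ as in Theorem~\ref{rec}, with $d$ registers, and let $p_1=2,p_2,\ldots,p_d$ be distinct primes. We let the program act on a positive integer $m$, treating the exponent of $p_i$ in $m$ as the content of $\xi_i$. The part of $m$ prime to $p_1\cdots p_d$ never changes. Let $\psi_\nu(m)$ be the integer obtained when the program, started with $m$ at the node $\nu$, stops. It is defined for all $\nu$ and $m$.

Introduce a symbol $f_\nu$ for every node $\nu$, and impose the following relations for all $m\geq1$.
\begin{itemize}
\item If $\nu$ increases $\xi_i$ and passes to $\nu'$, then $f_\nu(m)=f_{\nu'}(p_im)$.
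\item If $\nu$ tests $\xi_i$ and passes to $\nu'$ when it is positive and to $\nu''$ otherwise, then $f_\nu(p_im)=f_{\nu'}(m)$, and $f_\nu(m)=f_{\nu''}(m)$ whenever $p_i\nmid m$.
\item If $\nu$ is terminal, then $f_\nu(m)=h(m)$.
\item $h(p_im)=h(m)$ for $i=2,\ldots,d$.
\end{itemize}
These amount to finitely many rules, since $p_i\nmid m$ means that $m=p_it+\beta$ with $0<\beta<p_i$.

By induction on the running time, the first three items are equivalent to the equalities $f_\nu(m)=h(\psi_\nu(m))$ for all $\nu$ and $m$. This proves (2) and the first claim of (1). Put $h_\pi=f_{\nu_0}$, where $\nu_0$ is the initial node. We have $\psi_{\nu_0}(2^nr)=2^{\pi(n)}r'$, where $r'$ differs from $r$ only in the exponents of $p_2,\ldots,p_d$. The second claim of (1) now follows from the last item.
\end{proof}

The point of the next lemma is that all the sequences take their values in a prescribed ideal.

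\begin{lemma}\label{presentation}
Let $U=k\langle X\rangle/I$ be a recursive presentation, and let $N$ be an ideal of $U$ such that $U/N$ is finitely presented. Then $U$ is the algebra of a system over $k\langle X\rangle$ all of whose terms $f(m)$ lie in $N$.
\end{lemma}

\begin{proof}
The preimage $\n$ of $N$ in $k\langle X\rangle$ is generated by finitely many elements $w_1,\ldots,w_l$, with $l\geq1$. Let $\Rel\subseteq k_0\langle X\rangle$ be a recursively enumerable generating set of $I$ containing $0$. After enlarging $k_0$, choose a finite set $\Lambda\subseteq k_0$ such that the subring $D$ generated by $\Lambda$ has field of fractions $k_0$ and contains the coefficients of all $w_j$. Let $\n_D$ be the ideal of $D\langle X\rangle$ generated by the $w_j$.

Applying a $k_0$-linear projection $k\to k_0$ to coefficients, we see that $\n\cap k_0\langle X\rangle=k_0\n_D$. Since $\Rel\subseteq\n$, every element of $\Rel$ has a multiple in $\n_D$ by a non-zero element of $D$.

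Fix a computable surjection $H:\N\to\n_D$ and put $Y=X\cup\Lambda\cup\{1,-1\}$. Each of the following finitely many conditions defines a non-empty recursively enumerable set of tuples of natural numbers:
\begin{itemize}
\item[(a)] $H(n_1)=yH(n_2)y'$, for fixed $y,y'\in Y$;
\item[(b)] $H(n_1)=H(n_2)+H(n_3)$;
\item[(c)] $H(n_1)=\lambda\rho$ for some $\lambda\in D$ and $\rho\in\Rel$.
\end{itemize}
Parametrize each of these sets by primitive recursive functions $\pi_i$, as in Theorem~\ref{rec}.

Our system has a symbol $h$ and, for each of these functions, the symbols and rules of Lemma~\ref{program}. To them we add, in the three cases respectively, the rules
$$h_{\pi_1}(m)=y\,h_{\pi_2}(m)\,y',\qquad h_{\pi_1}(m)=h_{\pi_2}(m)+h_{\pi_3}(m),\qquad h_{\pi_1}(m)=0\qquad(m\geq1).$$
Finally, for each $j$ we choose $m_j$ with $H(m_j)=w_j$ and add the initial condition and the rule
\begin{equation}\label{base}
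h(2^{m_j})=w_j,\qquad h(2^{m_j}(2t+3))=h(2^{m_j}(2t+1))\quad(t\in\N).
\end{equation}

Let $\widetilde U$ be the algebra of this system. By Lemma~\ref{program}, the sequence $h(m)=H(\ord(m))+I$ extends to a solution of the system in $U$, with all terms in $N$. This gives a homomorphism $\widetilde U\to U$ which is the identity on $X$.

Conversely, by Lemma~\ref{program}(1), the following holds in $\widetilde U$ for all odd $r$. Condition (a) implies $h(2^{n_1}r)=y\,h(2^{n_2}r)\,y'$, condition (b) implies $h(2^{n_1}r)=h(2^{n_2}r)+h(2^{n_3}r)$, and condition (c) implies $h(2^{n_1}r)=0$. Consider the set of those $w\in\n_D$ for which $h(2^nr)=w$ in $\widetilde U$ whenever $H(n)=w$ and $r$ is odd. By \eqref{base} and by (a) with $y=y'=1$, it contains all $w_j$. By (a) and (b), it is closed under addition and under multiplication by elements of $Y$ on either side. Hence it is the whole of $\n_D$.

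It follows that $\widetilde U$ is generated by $X$. By (c), a non-zero scalar multiple of each element of $\Rel$ vanishes in $\widetilde U$. Thus $\widetilde U\to U$ is an isomorphism.
\end{proof}

\begin{lemma}\label{corner}
Let $U$ be a recursively presented algebra with a nilpotent ideal $N$ such that $U/N$ is finitely presented. Then $U\cong eBe$ for an idempotent $e$ of a finitely presented algebra $B$. Moreover, $B$ has a nilpotent ideal $J$ such that $B/J$ is a homomorphic image of $U/N\times k[a]\times k[b]$.
\end{lemma}

\begin{proof}
Present $U$ by a system as in Lemma~\ref{presentation}. Let $\mathcal P$ consist of $(1,1)$ and of all pairs $(\alpha_i,v_i)$ that occur in its rules \eqref{rule}. Consider the quiver with vertices $0,1,2$ and the following arrows:
\begin{itemize}
\item loops $x\in X$ at $0$, a loop $a$ at $1$ and a loop $b$ at $2$;
\item an arrow $\ell_f:0\to1$ for every symbol $f$ of the system;
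\item an arrow $q_{\alpha,v}:1\to2$ for every $(\alpha,v)\in\mathcal P$;
\item an arrow $\omega:2\to0$.
\end{itemize}
Paths are composed from left to right, and $e_0,e_1,e_2$ are the trivial paths. We regard elements of $k\langle X\rangle$ as combinations of closed paths at $0$. Write $q=q_{1,1}$ and $[f,m]=\ell_fa^{m-1}q\omega$ for $m\geq1$.

Let $B$ be the quotient of the path algebra by the relations
\begin{align}
&q_{\alpha,v}b=a^\alpha q_{\alpha,v},\qquad q_{\alpha,v}\omega=q\omega v&&\text{for }(\alpha,v)\in\mathcal P,\label{B1}\\
&\textstyle\sum_iu_i\ell_{f_i}a^{\beta_i-1}q_{\alpha_i,v_i}=0&&\text{for every rule \eqref{rule}},\label{B2}\\
&[f,\beta]=w&&\text{for every initial condition }f(\beta)=w.\label{B3}
\end{align}
It is finitely presented. By \eqref{B1}, for all $m\geq1$ and $t\in\N$ we have
\begin{equation}\label{loop}
\ell_fa^{m-1}q_{\alpha,v}b^t\omega=[f,\alpha t+m]\,v.
\end{equation}
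Multiplying \eqref{B2} on the right by $b^t\omega$, we see that the elements $[f,m]$ satisfy the rules. So there is a homomorphism $\theta:U\to e_0Be_0$ with $\theta(x)=x$ and $\theta(f(m))=[f,m]$. Every closed path at $0$ is a product of loops $x$ and of paths as on the left side of \eqref{loop}. Hence $\theta$ is onto.

To prove that $\theta$ is injective, we construct a right $B$-module $V_0\oplus V_1\oplus V_2$. Let $V_0=U$, let $V_1$ be the free left $U$-module with basis $\delta_{f,m}$, where $f$ is a symbol and $m\geq1$, and let $V_2$ be the left $U$-module of all sequences $(u_t)_{t\in\N}$ in $U$. The arrows act by the homomorphisms of left $U$-modules given by
\begin{gather*}
u\cdot x=ux,\qquad u\cdot\ell_f=u\delta_{f,1},\qquad\delta_{f,m}\cdot a=\delta_{f,m+1},\\
\delta_{f,m}\cdot q_{\alpha,v}=\big(f(\alpha t+m)v\big)_t,\qquad(u_t)_t\cdot b=(u_{t+1})_t,\qquad(u_t)_t\cdot\omega=u_0.
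\end{gather*}
Relations \eqref{B1} are immediate. The left side of \eqref{B2} maps $1\in V_0$ to the sequence of left sides of \eqref{rule}, which is zero. The element $[f,m]$ acts on $V_0$ as right multiplication by $f(m)$, which gives \eqref{B3}. So we have a $B$-module, and $1\cdot\theta(u)=u$ for all $u\in U$. Thus $\theta$ is an isomorphism, and we take $e=e_0$.

Let $J_0=B\theta(N)B$. Since $e_0Be_0=\theta(U)$, we have $J_0^i\subseteq B\theta(N^i)B$, so $J_0$ is nilpotent. Let $J$ be generated by $J_0$ and all arrows that are not loops. Along any path these arrows occur in the cyclic order $\ell,q,\omega$. So a path containing five of them has a factor of the form \eqref{loop}, and this factor lies in $\theta(N)$ because all terms $f(m)$ lie in $N$. Hence $J^5\subseteq J_0$ and $J$ is nilpotent. Finally, $B/J$ is the product of its corners at $0,1,2$, which are homomorphic images of $U/N$, $k[a]$ and $k[b]$.
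\end{proof}

{\bf Step 3.} It remains to realize triangular algebras by means of the graphs $\Theta(c,s)$. The matrices assigned below to a triangle are a weighted form of the linear representation from \cite{GM}, see also \cite{For}.

\begin{lemma}\label{hk}
Let $k$ have characteristic zero. Let $R$ be a finitely generated triangular algebra with $s$ diagonal blocks, all of them commutative, and let $n\geq1$. Then for some $c$ the algebra $M_n(R)$ embeds in a homomorphic image of $A_{\Theta(c,s-1)}$.
\end{lemma}

\begin{proof}
The subalgebra $C=\bigoplus_ie_iRe_i$ is commutative. The algebra $R$ is generated by the $e_i$, by some $t_1,\ldots,t_d\in C$ and by finitely many elements $\beta_p$, each lying in some $e_lRe_{l'}$ with $l<l'$. Adding zeros to this list, we may assume that $\beta_1=0$ and that $p$ runs from $1$ to $3^m$, where $m\geq1$ and $3^m\geq n$. Put $c=m+d$ and consider the algebra
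$$\mathcal E=R\otimes M_3(k)^{\otimes c}=R\otimes M_{3^m}(k)\otimes M_{3^d}(k).$$
We identify $R$ and the other tensor factors with subalgebras of $\mathcal E$. Let $E^{(i)}_{pq}$ be the matrix units of the $i$th copy of $M_3(k)$, and let $F_{pq}$ be those of $M_{3^m}(k)$ with respect to the tensor product basis.

Put $\lambda_i=1$ for $i\leq m$ and $\lambda_{m+i}=t_i$ for $i\leq d$. For $i=1,\ldots,c$ define
$$x_{i,1}=E^{(i)}_{11}+E^{(i)}_{13},\qquad x_{i,2}=E^{(i)}_{22}+E^{(i)}_{21},\qquad x_{i,3}=E^{(i)}_{33}+\lambda_iE^{(i)}_{32}.$$
These elements are idempotents, and $x_{i,1}x_{i,2}=x_{i,2}x_{i,3}=x_{i,3}x_{i,1}=0$. So they satisfy the relations of the triangle $x_{i,1}\to x_{i,2}\to x_{i,3}\to x_{i,1}$. Elements of different triangles commute, because $C$ is commutative.

Next, let $g=\sum_p(1+\beta_p)F_{pp}$. It is invertible since $\beta_p^2=0$. For $j=2,\ldots,s$ put
$$\varepsilon_j=e_j+\cdots+e_s,\qquad y_j=g\varepsilon_jg^{-1}.$$
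The $y_j$ are commuting idempotents. We have $y_j=\sum_py_{j,p}F_{pp}$, where for $\beta_p\in e_lRe_{l'}$
\begin{equation}\label{entries}
y_{j,p}=\varepsilon_j+\beta_p\ \text{ if }l<j\leq l',\qquad y_{j,p}=\varepsilon_j\ \text{ otherwise}.
\end{equation}
In particular, $y_j\varepsilon_j=y_j$ and $\varepsilon_jy_j=\varepsilon_j$.

Fix $y=y_j$, $\varepsilon=\varepsilon_j$, $x=x_{i,q}$ and $E=E^{(i)}_{qq}$. Then $x$ commutes with $\varepsilon$, $y$ commutes with $E$, and $Ex=x$, $xE=E$. Therefore
$$yxy=y\varepsilon xy=yx\varepsilon y=yx\varepsilon=yx,\qquad xyx=xyEx=xEyx=Eyx=yx.$$
These are the relations of the arrow $y\to x$. We obtain a homomorphism $A_{\Theta(c,s-1)}\to\mathcal E$. Denote its image by $\mathcal D$.

For $i\leq m$ we have $x_{i,1}+x_{i,2}+x_{i,3}=1+\gamma$, where $\gamma$ is the matrix of a cyclic permutation in the $i$th copy of $M_3(k)$, and $x_{i,q}=E^{(i)}_{qq}(1+\gamma)$. Since $(1+\gamma)(1-\gamma+\gamma^2)=2$, the algebra $\mathcal D$ contains $\gamma$ and all $E^{(i)}_{qq}$. Hence it contains $M_{3^m}(k)$, and with it all the elements $y_{j,p}=\sum_qF_{qp}y_jF_{pq}$. By \eqref{entries}, it contains all $e_j$ and all $\beta_p$.

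The product $P=\prod_{i>m}x_{i,1}\in\mathcal D$ is a non-zero idempotent of $M_{3^d}(k)$, so it commutes with $R\otimes M_{3^m}(k)$. From
$$x_{i,1}x_{i,3}x_{i,2}x_{i,1}=\lambda_ix_{i,1}$$
we get $t_1P,\ldots,t_dP\in\mathcal D$. Consequently $\mathcal D$ contains $R\otimes M_{3^m}(k)\otimes P\cong M_{3^m}(R)$, and $M_n(R)$ embeds in this algebra.
\end{proof}

We can now state our results. The first of them involves no assumption on the presentation.

\begin{theorem}\label{structure}
For a finitely generated algebra $A$ over a field of characteristic zero, the following conditions are equivalent.
\begin{itemize}
\item[(1)] $A$ satisfies a polynomial identity.
\item[(2)] $A$ has a unital embedding in $M_n(R)$, for some $n$ and some finitely generated algebra $R$ with nilpotent commutator ideal.
\item[(3)] $A$ embeds in a homomorphic image of $A_{\Theta(c,s)}$, for some $c$ and $s$.
\end{itemize}
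\end{theorem}

\begin{proof}
A triangular algebra with commutative diagonal blocks has nilpotent commutator ideal. So (1) implies (2) by Lemma~\ref{triangular}, and it implies (3) by Lemmas~\ref{triangular} and~\ref{hk}. The algebra $M_n(R)$ in (2) is PI modulo a nilpotent ideal, and $A_{\Theta(c,s)}$ is PI by Theorem~\ref{start}. Hence each of (2) and (3) implies (1).
\end{proof}

\begin{theorem}\label{main}
For a non-zero finitely generated algebra $A$ over an arbitrary field $k$, the following conditions are equivalent.
\begin{itemize}
\item[(1)] $A$ is recursively presented and satisfies a polynomial identity.
\item[(2)] $A$ embeds in a finitely presented PI-algebra.
\item[(3)] $A$ has a unital embedding in a finitely presented algebra which is module-finite modulo a nilpotent ideal.
\end{itemize}
If $k$ has characteristic zero, they are also equivalent to each of the following.
\begin{itemize}
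\item[(4)] $A$ has a unital embedding in $M_n(R)$, for some $n$ and some finitely presented algebra $R$ with nilpotent commutator ideal.
\item[(5)] $A$ embeds in $A_{\Theta(c,s)}/K$, for some $c,s$ and some finitely generated ideal $K$.
\end{itemize}
\end{theorem}

\begin{proof}
Each of (3), (4), (5) implies (2), and (2) implies (1) by Observation~\ref{sub}. Assume (1), and let $U$ be as in Lemma~\ref{triangular}. The quotient of $U$ by the nilpotent ideal $\bigoplus_{i<j}e_iUe_j$ is module-finite, and hence finitely presented. By Lemma~\ref{corner}, there is an embedding $\iota:A\to B$, where $B$ is finitely presented and module-finite modulo a nilpotent ideal. This proves (2).

To make the embedding unital, note that $A$ maps to a non-zero module-finite algebra, namely to a diagonal block of $U$. By the Nullstellensatz, this block has a non-zero finite-dimensional homomorphic image. So there is a homomorphism $\rho:A\to M_d(k)$ for some $d\geq1$. Then
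\begin{equation}\label{unital}
u\longmapsto\iota(u)\otimes1+(1-\iota(1))\otimes\rho(u)
\end{equation}
is a unital embedding of $A$ in $B\otimes M_d(k)=M_d(B)$. This proves (3).

Let $k$ have characteristic zero. Then we may take $U=M_n(R_0)$, where $R_0$ is finitely generated and triangular with commutative diagonal blocks. It is recursively presented by Observation~\ref{sub}. By Lemma~\ref{corner}, $R_0$ embeds in a finitely presented algebra $R$ which is commutative modulo a nilpotent ideal. So $A$ embeds in $M_n(R)$, and \eqref{unital} gives (4).

Finally, apply Theorem~\ref{structure} to the finitely presented PI-algebra $B$. We get an embedding of $B$ in some $A_{\Theta(c,s)}/K'$. Taking the identity of $B$ as an additional generator, we obtain a finite presentation of $B$ as an algebra without identity. Lift the images of its generators to $A_{\Theta(c,s)}$, and let $K\subseteq K'$ be the ideal generated by the values of the defining relations at these lifts. The embedding of $B$ factors through $A_{\Theta(c,s)}/K$. Hence $B$, and with it $A$, embeds in this algebra. This proves (5).
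\end{proof}

The characteristic is used in an essential way only in Observation~\ref{block}, through Theorem~\ref{procesi} and the Reynolds operator. We do not know whether Theorem~\ref{structure} holds in positive characteristic.

\section{An example}

Let $k=\mathbb Q$. For a set $W\subseteq\N$, let $A_W$ be the algebra generated by $t$ and $y$ subject to the relations
$$yt^ny=0\quad(n\in W),\qquad yt^iyt^jy=0\quad(i,j\in\N).$$
Algebras of this form were used by Borho and Kraft \cite{BK} to obtain non-integer Gelfand--Kirillov dimensions. The words $t^i$, $t^iyt^j$ and $t^iyt^nyt^j$ with $n\notin W$ form a basis of $A_W$. The ideal generated by $y$ has cube zero, so $A_W$ is PI.

A triangular algebra containing $A_W$ can be written down directly. Let $R$ be generated by orthogonal idempotents $e_1,e_2,e_3$ with sum $1$, an element $t$ commuting with them, and elements $\beta=e_1\beta e_2$ and $\beta'=e_2\beta'e_3$, subject to $\beta t^n\beta'=0$ for $n\in W$. Its three diagonal blocks are isomorphic to $k[t]$. The assignment $t\mapsto t$, $y\mapsto\beta+\beta'$ sends the above basis to the linearly independent elements
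$$t^i,\qquad t^i\beta t^j+t^i\beta't^j,\qquad t^i\beta t^n\beta't^j\quad(n\notin W),$$
so it is an embedding.

In the proof of Lemma~\ref{hk} we may take $d=m=1$, $t_1=t$ and $(\beta_1,\beta_2,\beta_3)=(0,\beta,\beta')$. There are two triangles, with parameters $1$ and $t$, and two further vertices, which are sent to
$$y_2=e_2+e_3+\beta F_{22},\qquad y_3=e_3+\beta'F_{33}.$$
Thus every $A_W$ embeds in a homomorphic image of the single algebra $A_{\Theta(2,2)}$. Its graph has eight vertices, and its Gelfand--Kirillov dimension is $6$ by Theorem~\ref{start}.

Now let $W$ be recursively enumerable but not recursive. Then $A_W$ is recursively presented and has unsolvable word problem. Finitely generated algebras of matrices over commutative $\mathbb Q$-algebras have solvable word problem. So $A_W$ is not one of them, and the algebra $R$ in Theorems~\ref{structure} and~\ref{main} cannot in general be taken commutative. Applying Theorem~\ref{main} to $A_W$, we get the following.

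\begin{coll}
There is a Hecke--Kiselman algebra over $\mathbb Q$ of finite Gelfand--Kirillov dimension with a finitely presented homomorphic image that has unsolvable word problem and does not embed in a matrix algebra over a commutative algebra.
\end{coll}

\end{document}
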